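\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\dist}{\operatorname{dist}}

\title{Distance Graphs and Two-Distance Preserving Maps\\ of Normed Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Aleksandrov--Rassias problem for self-maps of finite-dimensional normed spaces.
In dimension at least two, every self-map that preserves two given distances is an affine isometry,
with exactly one exception: the ratio of the distances is rational and the space has a line as an
$\ell^\infty$-summand. The map is not assumed to be measurable, injective or surjective.
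For maps between different Hilbert spaces, we show that the problem has a negative answer.

We also consider a single preserved distance. It forces an isometry for every norm close enough to
the Euclidean norm. However, in each dimension $d\ge4$ there are smooth, strictly convex norms for
which one distance is not enough.
\end{abstract}

\section{Overview}

A map $f\colon X\to Y$ between real normed spaces \emph{preserves the distance} $r>0$ if
$\|f(x)-f(y)\|=r$ whenever $\|x-y\|=r$. In other words, $f$ is a homomorphism of the
\emph{distance graphs}, in which two points are adjacent when they are exactly $r$ apart.
No converse implication and no regularity are assumed.

There are two classical questions about such maps. The first, due to Aleksandrov \cite{Al}, is
whether one preserved distance forces $f$ to be an isometry. The second, known as the
\emph{Aleksandrov--Rassias problem}, is whether two preserved distances with a non-integer ratio
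do so; see the surveys \cite{TX,Xi}. Some restriction on the spaces is needed. For example,
$C[0,1]$ with the metric $\min(\|x-y\|,\rho)$ is separable, and so embeds isometrically in
$C[0,1]$. This gives a bounded self-map that preserves every distance up to $\rho$. Our main
setting is that of a finite-dimensional space mapped into itself.

In this setting, Beckman and Quarles \cite{BQ} proved that one distance suffices for Euclidean
spaces of dimension at least two. Geh\'er \cite{Ge} proved the same for a class of normed planes
that includes the strictly convex ones, leaving higher dimensions open. Benz \cite{Be} (see also
\cite{BB}) showed that two distances with an \emph{integer} ratio suffice when $\dim X\ge2$ and
$Y$ is strictly convex. Work on non-integer ratios has concentrated on inner product spaces, where
there are positive results for special ratios \cite{Xi} and for ratios that are not too close to
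$1$ \cite{BC}. For general norms, Rassias and \v{S}emrl \cite{RS} showed that a \emph{surjection}
preserving distance $1$ \emph{in both directions} is an approximate isometry.

Our method comes from the theory of geometric random graphs, begun in \cite{BJ}. In
\cite[Section~5]{BJQ}, Bonato, Janssen and Quas analyse an isomorphism of such graphs on $C[0,1]$
in three steps. Paths in the graph control norm distances at the integers. A theorem of Dilworth
then places the isomorphism near a linear isometry. Finally, distances to very remote vertices
show that the isomorphism respects the order of function values at each point. The resulting maps
are modelled on \emph{step-isometries}, which preserve the integer parts of distances. Bijective
step-isometries were classified in finite dimensions by Balister, Bollob\'as, Gunderson, Leader
and Walters \cite{BBGLW}; see \cite{BWZ,WTL} for infinite dimensions.

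In this paper, we carry out the three steps for homomorphisms, where there is no inverse map to
use. Say that $X$ \emph{splits} if $X=U\oplus\R v$ with $\|w+tv\|=\max(\|w\|,|t|)$ for all
$w\in U$ and $t\in\R$. Our main result, Theorem~\ref{thm:two}, is that for $2\le\dim X<\infty$
and $0<a<b$, \emph{every self-map of $X$ preserving $a$ and $b$ is an affine isometry if and only
if $b/a$ is irrational or $X$ does not split}. In contrast, for every ratio close to $1$ there is
a counterexample from the Euclidean plane to Hilbert space (Theorem~\ref{thm:hilbert}).

For one distance, the same method extends the Beckman--Quarles theorem to a neighbourhood of the
Euclidean norm in each dimension (Theorem~\ref{thm:near}). That theorem does not extend to all
strictly convex norms when $d\ge4$ (Theorem~\ref{thm:one}), so the second distance in our main
result cannot be dropped. We do not decide the one-distance question for strictly convex norms on
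$\R^3$, or the two-distance question for two different spaces of the same dimension.

The positive results rest on two facts:
\begin{enumerate}
\item if \emph{every} self-map preserving the given distances has a coarsely dense image, then the
missing inverse can be replaced by composition, and the three steps go through;
\item a second distance, or a nearly Euclidean norm, forces every image to be coarsely dense.
\end{enumerate}

The point evaluations of \cite{BJQ} are replaced here by the supporting functionals at smooth
points of the unit sphere.

\section{Distance graphs and approximate isometries}

From now on, $X$ is a real normed space of dimension $d$, where $2\le d<\infty$, and $S$ is its
unit sphere. For a set $D$ of positive reals containing $1$, let $\E(D)$ be the set of maps
$X\to X$ that preserve every distance in $D$. This set contains the affine isometries, and is
closed under composition and under pointwise limits.

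We begin with a standard path argument, a one-sided form of the one used in \cite{RS,BJ,BJQ}.

\begin{lem}\label{lem:path}
Let $x,y\in X$.
\begin{enumerate}
\item If $a,b>0$ and $|a-b|\le\|x-y\|\le a+b$, then some $z$ satisfies $\|z-x\|=a$ and $\|z-y\|=b$.
\item If $f\in\E(D)$ and $\|x-y\|\le k$ for an integer $k\ge2$, then $\|f(x)-f(y)\|\le k$.
\end{enumerate}
In particular, $\|f(x)-f(y)\|\le\|x-y\|+2$ for every $f\in\E(D)$.
\end{lem}

\begin{proof}
Put $t=\|x-y\|$. The sphere of radius $a$ about $x$ is connected, and on it the distance to $y$
takes the values $|a-t|$ and $a+t$. Since $b$ lies between them, the first part follows.

Taking $a=b=1$ gives the second part for $k=2$. For $k>2$, let $z$ be one unit from $x$ in the
direction of $y$ (in any direction if $x=y$). Then $\|z-y\|=|t-1|\le k-1$, and we use induction.
\end{proof}

We call $\E(D)$ \emph{coarsely onto} if for each $f\in\E(D)$ there is an $R$ such that every point
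of $X$ is within $R$ of $f(X)$. This property will give the lower bound on distances that is
needed for the following theorem.

\begin{thm}[Dilworth \cite{Di}]\label{thm:dil}
Suppose that $f\colon X\to X$ satisfies $f(0)=0$ and
$\bigl|\|f(x)-f(y)\|-\|x-y\|\bigr|\le C$ for all $x,y$. Then there is a linear isometry $L$ of $X$
such that $\|f(x)-Lx\|\le2C$ for all $x$.
\end{thm}

The idea of the next proof is to find a single coarsely dense set on which every member of $\E(D)$
has a left inverse. It is the minimal left ideal argument familiar from Ellis semigroups.

\begin{lem}\label{lem:approx}
If $\E(D)$ is coarsely onto, then there is a constant $\kappa$ with the following property. For
each $f\in\E(D)$ there is a linear isometry $L$ such that $\|f(x)-f(0)-Lx\|\le\kappa$ for all $x$.
\end{lem}

\begin{proof}
It suffices to consider maps in $\E_0=\{f\in\E(D)\colon f(0)=0\}$. By Lemma~\ref{lem:path} and
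Tychonoff's theorem, $\E_0$ is compact in the topology of pointwise convergence. For $e\in\E_0$
the map $g\mapsto g\circ e$ is continuous, so $\E_0e=\{g\circ e\colon g\in\E_0\}$ is a compact set
containing $e$. A chain of such sets has a common element $e'$, and each of them contains
$\E_0e'$. By Zorn's lemma, we may therefore fix $e$ for which $\E_0e$ is minimal.

Let $f\in\E_0$. By minimality $\E_0(f\circ e)=\E_0e$, so $g\circ f\circ e=e$ for some $g\in\E_0$.
Lemma~\ref{lem:path}, applied to $g$, gives
\[
\|x'-y'\|\le\|f(x')-f(y')\|+2\qquad\text{for all }x',y'\in e(X).
\]
There is an $R$, depending only on $e$, such that any $x,y\in X$ are within $R$ of points
$x',y'\in e(X)$. Hence
\[
\|f(x)-f(y)\|\ge\|f(x')-f(y')\|-2(R+2)\ge\|x-y\|-4R-6.
\]
Theorem~\ref{thm:dil} now applies with $C=4R+6$.
\end{proof}

\section{Coarsely onto families}

In this section we assume that $\E(D)$ is coarsely onto. Let $\B$ be the set of $f\in\E(D)$ for
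which $f(x)-x$ is bounded. It contains the translations and is closed under composition. For
$f\in\B$, the isometry in Lemma~\ref{lem:approx} must be the identity, so
\begin{equation}\label{eq:kappa}
\|f(x)-f(0)-x\|\le\kappa\qquad\text{for all }f\in\B\text{ and }x\in X.
\end{equation}

A point $u\in S$ is \emph{smooth} if the norm is differentiable at $u$. The derivative is then a
functional $\xi$ with $\|\xi\|=\xi(u)=1$, and
\begin{equation}\label{eq:smooth}
\|z+nu\|-n\to\xi(z)\quad\text{as }n\to\infty,\text{ uniformly for $z$ in bounded sets.}
\end{equation}
Let $\Xi$ be the set of these functionals. We have $\Xi=-\Xi$. Since the smooth points are dense
in $S$, we also have $\|x\|=\sup_{\xi\in\Xi}\xi(x)$ for every $x$.

The next lemma is the counterpart of the order-preservation theorem in \cite[Section~5]{BJQ}.
Informally, we test $f$ against remote points at the two ends of the line $\R u$. If the two ends
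gave different answers, then $f$ would shorten long segments on average. Composing with translates
of $f$ would then shorten them by more than \eqref{eq:kappa} allows.

\begin{lem}\label{lem:order}
For each $f\in\B$ and $\xi\in\Xi$ there is a non-decreasing function $\phi\colon\R\to\R$, with
$\phi(t+1)=\phi(t)+1$, such that
\[
\phi(t)\le\xi(f(x))\le\phi(t')\qquad\text{whenever }t<\xi(x)<t'.
\]
In particular, $\xi(f(x))=\phi(\xi(x))$ unless $\xi(x)$ is one of the countably many
discontinuities of $\phi$.
\end{lem}

\begin{proof}
Let $u$ be a smooth point with derivative $\xi$, and write $F=\xi\circ f$. If $Z\subset X$ is
bounded and $\sup_Z\xi<0$, then \eqref{eq:smooth} and Lemma~\ref{lem:path} show that, for all
sufficiently large integers $n$,
\begin{equation}\label{eq:far}
F(x+z+nu)\le F(x)+n\qquad\text{for all }x\in X\text{ and }z\in Z.
\end{equation}

Since $f$ preserves distance $1$, the bounded sequence $F((t+n)u)-n$, indexed by $n\in\Z$, is
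non-increasing. We may therefore define
\[
\phi^+(t)=\lim_{n\to\infty}\bigl(F((t+n)u)-n\bigr),\qquad
\phi^-(t)=\lim_{n\to\infty}\bigl(F((t-n)u)+n\bigr).
\]
These functions satisfy $\phi^+\le\phi^-$ and $\phi^\pm(t+1)=\phi^\pm(t)+1$.

Suppose that $t<\xi(x)<t'$. Apply \eqref{eq:far} at the point $x$ with $z=tu-x$, and at the point
$(t'-n)u$ with $z=x-t'u$. Letting $n\to\infty$ gives
\begin{equation}\label{eq:sandwich}
\phi^+(t)\le F(x)\le\phi^-(t').
\end{equation}
In particular, for $t<t'$ and $m\in\Z$ we have $\phi^+(t)+m\le F((t'+m)u)$ and
$F((t-m)u)\le\phi^-(t')-m$. Letting $m\to\infty$ shows that $\phi^+$ and $\phi^-$ are
non-decreasing.

We claim that $\phi^+=\phi^-$ almost everywhere. Define
\[
s=\liminf_{n\to\infty}\ \inf_{g\in\B}\ \bigl[\xi\bigl(g(2nu)-g(0)\bigr)-2n\bigr],
\]
which is finite by \eqref{eq:kappa}. Choose integers $n_k\to\infty$ and maps $g_k\in\B$ with
$g_k(0)=0$ such that the vectors $z_k=g_k(2n_ku)-2n_ku$ satisfy $\xi(z_k)\to s$. Note that
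$\|z_k\|\le\kappa$.

Fix $t\in\R$ and $\epsilon>0$. The map $h_k(x)=f\bigl(g_k(x)+(t-n_k)u\bigr)$ belongs to $\B$, and
\begin{equation}\label{eq:hk}
\xi\bigl(h_k(2n_ku)-h_k(0)\bigr)-2n_k
=\bigl[F(z_k+(t+n_k)u)-n_k\bigr]-\bigl[F((t-n_k)u)+n_k\bigr].
\end{equation}
The left side has limit inferior at least $s$, and the second bracket tends to $\phi^-(t)$. For
the first bracket, fix an integer $m$. Apply \eqref{eq:far} at the point $(t+s+\epsilon+m)u$, with
$z=z_k-(s+\epsilon)u$ and $n=n_k-m$. For all large $k$ this gives
\[
F(z_k+(t+n_k)u)-n_k\le F((t+s+\epsilon+m)u)-m.
\]
Letting $k\to\infty$ and then $m\to\infty$ in \eqref{eq:hk}, we obtain
\[
s\le\phi^+(t+s+\epsilon)-\phi^-(t)\qquad\text{for every }t\in\R.
\]
Integrate over $t\in[0,1]$. Since $\phi^+(t)-t$ has period $1$, the result is
$\int_0^1(\phi^--\phi^+)\le\epsilon$. The integrand is non-negative and $\epsilon$ is arbitrary,
so the claim follows.

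Now put $\phi=\phi^+$. If $\xi(x)<t'$, choose $t''$ between them with $\phi^-(t'')=\phi(t'')$.
Then \eqref{eq:sandwich} gives $F(x)\le\phi(t'')\le\phi(t')$, and it also gives the lower bound.
\end{proof}

\begin{thm}\label{thm:general}
Suppose that $\E(D)$ is coarsely onto. If $D$ contains an irrational number, or if $X$ does not
split, then every member of $\E(D)$ is an affine isometry.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:approx}, it is enough to show that each $f\in\B$ is a translation. Fix
$\xi\in\Xi$, with smooth point $u$, and let $\phi$ be given by Lemma~\ref{lem:order}. We show that
$\phi(t)-t$ is almost everywhere constant. The lemma then implies that $\xi(f(x)-x)$ is constant
on $X$. This suffices, because $\Xi$ separates points.

Suppose first that $r\in D$ is irrational. For all but countably many $t$,
\[
\phi(t+r)-\phi(t)=\xi\bigl(f((t+r)u)-f(tu)\bigr)\le r.
\]
The left side has period $1$ and mean $r$, so equality holds almost everywhere. Thus $\phi(t)-t$
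defines a function on $\R/\Z$ that is almost everywhere invariant under an irrational rotation.
It is therefore almost everywhere constant.

Suppose next that $X$ does not split, and put $\Xi'=\Xi\setminus\{\xi,-\xi\}$. If $\xi$ were
outside the span of $\Xi'$, there would be a vector $v$ with $\xi(v)=1$ on which every member of
$\Xi'$ vanishes. For $w\in\ker\xi$ we would then have
\[
\|w+tv\|=\max\Bigl(|t|,\ \sup_{\eta\in\Xi'}\eta(w)\Bigr)=\max(|t|,\|w\|),
\]
and $X$ would split. Hence $\xi=a_1\xi_1+\dots+a_k\xi_k$, with non-zero coefficients and linearly
independent $\xi_i\in\Xi'$. All these functionals have norm $1$, so $k\ge2$.

Let $\phi_i$ be the function that Lemma~\ref{lem:order} associates with $\xi_i$. The map
$x\mapsto(\xi_1(x),\dots,\xi_k(x))$ is onto $\R^k$. Evaluating our linear relation at $f(x)$
therefore gives
\[
\phi(a_1t_1+\dots+a_kt_k)=a_1\phi_1(t_1)+\dots+a_k\phi_k(t_k)
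\]
outside a countable union of hyperplanes in $\R^k$. The distributional derivative
$\partial_1\partial_2$ annihilates the right side, so $\phi''=0$ as a distribution. Thus $\phi$ is
almost everywhere affine, and its slope is $1$ because $\phi(t+1)=\phi(t)+1$.
\end{proof}

\section{Two distances and nearly Euclidean norms}

We now verify the hypothesis of Theorem~\ref{thm:general} in two situations. In each of them, we
show that one can move within $f(X)$ towards any distant target, gaining a definite amount at
every step.

\subsection{Two distances force an isometry}

\begin{lem}\label{lem:two}
For every $\rho>1$, the family $\E(\{1,\rho\})$ is coarsely onto.
\end{lem}

\begin{proof}
Write $\rho=k+\delta$, where $k\ge1$ is an integer and $0<\delta\le1$, and let
$f\in\E(\{1,\rho\})$. Suppose that $\delta\le\|x-y\|\le2$. Since $\rho-k=\delta$ and $\rho+k>2$,
Lemma~\ref{lem:path} provides $z$ with $\|z-x\|=\rho$ and $\|z-y\|=k$. We have
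$\|f(z)-f(x)\|=\rho$. We also have $\|f(z)-f(y)\|\le k$, by hypothesis if $k=1$ and by
Lemma~\ref{lem:path} otherwise. Hence
\begin{equation}\label{eq:sep}
\delta\le\|x-y\|\le2\quad\text{implies}\quad\|f(x)-f(y)\|\ge\delta.
\end{equation}

Let $m$ be the largest number of points of $S$ with mutual distances at least $\delta$, and let
$\mathcal A\subset S^m$ be the compact set of all such $m$-tuples. If $(a_i)\in\mathcal A$ and
$v\in S$, then $\min_i\|v-a_i\|<\delta\le1$, since $m$ is maximal. By compactness there is an
$\eta>0$ such that this minimum is always at most $1-\eta$.

Fix $(a_i)\in\mathcal A$. For any $x\in X$, the vectors $a_i'=f(x+a_i)-f(x)$ lie in $S$, and by
\eqref{eq:sep} they form a member of $\mathcal A$. Let $y\in X$ satisfy $r=\|y-f(x)\|\ge1$, and
put $v=(y-f(x))/r$. For some $i$ we have
\[
\|y-f(x+a_i)\|=\|rv-a_i'\|\le(r-1)+\|v-a_i'\|\le r-\eta.
\]
After finitely many such steps, we reach a point of $f(X)$ within distance $1$ of $y$.
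\end{proof}

\begin{thm}\label{thm:two}
Let $X$ be a real normed space with $2\le\dim X<\infty$, and let $0<a<b$. The following are
equivalent.
\begin{enumerate}
\item Every map $X\to X$ that preserves the distances $a$ and $b$ is an affine isometry.
\item The ratio $b/a$ is irrational, or $X$ does not split.
\end{enumerate}
\end{thm}

\begin{proof}
By scaling, we may take $a=1$. Lemma~\ref{lem:two} and Theorem~\ref{thm:general} show that the
second statement implies the first.

Conversely, suppose that $X=U\oplus\R v$ is a splitting and that $qb$ is an integer, where $q$ is
a positive integer. Put $\phi(t)=\lfloor qt\rfloor/q$ and $f(w+tv)=w+\phi(t)v$. For
$r\in\{1,b\}$, the non-decreasing function $\phi$ satisfies $\phi(t+r)=\phi(t)+r$. Hence
$|t-t'|\le r$ implies $|\phi(t)-\phi(t')|\le r$, with equality if $|t-t'|=r$. It follows that $f$
preserves both distances, but it is not injective.
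\end{proof}

A space that splits contains a plane whose unit ball is a parallelogram. This gives the following.

\begin{cor}\label{cor:sc}
If $2\le\dim X<\infty$ and $X$ is strictly convex or smooth, then every self-map of $X$ that
preserves two distinct distances is an affine isometry.
\end{cor}

\subsection{Nearly Euclidean norms}

We write $|\cdot|$ for the Euclidean norm. The following standard consequence of Brouwer's theorem
lets us transfer a configuration of unit distances from one norm to all nearby norms.

\begin{lem}\label{lem:persist}
Let $H\colon\R^N\to\R^M$ be continuously differentiable near $p$, with surjective derivative at
$p$. If continuous maps $H_k$ converge to $H$ uniformly near $p$, then there are points $p_k\to p$
with $H_k(p_k)=H(p)$ for all large $k$.
\end{lem}

\begin{proof}
Near $H(p)$, the map $H$ has a continuous right inverse $\sigma$ with $\sigma(H(p))=p$. For any
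small closed ball about $H(p)$ and all large $k$, the map $y\mapsto y-H_k(\sigma(y))+H(p)$ sends
the ball into itself. If $y_k$ is a fixed point, then $p_k=\sigma(y_k)$ is a solution. The ball
can be taken arbitrarily small.
\end{proof}

\begin{thm}\label{thm:near}
For each $d\ge2$ there is an $\epsilon>0$ with the following property. If a norm on $\R^d$
satisfies $|x|\le\|x\|\le(1+\epsilon)|x|$ for all $x$, then every self-map of $(\R^d,\|\cdot\|)$
that preserves distance $1$ is an affine isometry.

In particular, this holds for $\ell^d_p$ whenever $p$ is sufficiently close to $2$.
\end{thm}

The proof uses the classical spindle argument, as in the Euclidean theorem \cite{BQ}, to show that
neighbouring simplices cannot be folded onto each other.

\begin{proof}
If $w$, $v$, $w+v$ and $w-v$ are all unit vectors, then the parallelogram law gives
$(1+\epsilon)^2\ge2$. So for small $\epsilon$ the space does not split. By
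Theorem~\ref{thm:general}, it remains to show that $\E(\{1\})$ is coarsely onto. Fix
$f\in\E(\{1\})$. Below, $o(1)$ refers to $\epsilon\to0$, uniformly in the norm, the map and the
points.

A \emph{simplex} is a set of $d+1$ points with mutual distances $1$ in the given norm. By
compactness, it is within $o(1)$ of a regular Euclidean simplex. If two simplices share a facet,
then their remaining vertices $x,y$ satisfy
\begin{equation}\label{eq:dich}
|x-y|=o(1)\qquad\text{or}\qquad|x-y|=\lambda+o(1),\qquad\text{where }\lambda=\sqrt{2(d+1)/d}>1.
\end{equation}
In the second case we call the simplices \emph{adjacent}, with \emph{tips} $x$ and $y$. We claim
that for small $\epsilon$:
\begin{enumerate}
\item[(S1)] simplices exist, and every simplex has an adjacent simplex across each facet;
\item[(S2)] if $x,y$ are the tips of an adjacent pair, then there is an adjacent pair with tips
$x,y'$ such that $\|y-y'\|=1$.
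\end{enumerate}
If not, take a sequence of counterexamples with $\epsilon\to0$, translate them, and pass to a
limit. In the Euclidean norm the required configurations exist. By Lemma~\ref{lem:persist}, we
reach a contradiction provided that the prescribed lengths have surjective derivative as functions
of the new vertices.

For a simplex or an adjacent pair, this holds because the vertices can be added one at a time,
each joined to earlier vertices in linearly independent directions. In (S2) there is one further
length, $|y-y'|$. The points $x,y,y'$ form a non-degenerate triangle with sides
$\lambda,\lambda,1$. Rotating the new pair about $x$, in the plane of this triangle, changes
$|y-y'|$ to first order and fixes the other lengths. This proves the claim.

The map $f$ sends simplices to simplices. Let $x,y,y'$ be as in (S2). If $|f(x)-f(y)|=o(1)$, then
$|f(x)-f(y')|=1+o(1)$, which contradicts \eqref{eq:dich}. So $f$ sends adjacent simplices to
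adjacent simplices.

Let $T$ be a simplex, and let $f(T)$ have vertices $w_0,\dots,w_d$ and centroid $c$. By (S1) and
the last paragraph, for each $i$ there is a simplex whose image has centroid
\[
c_i=c+\tfrac2d(c-w_i)+o(1).
\]
Let $a>0$ be the inradius of a regular Euclidean simplex of side $1$. For each $v$ with $|v|=1$,
some $i$ has $\langle c-w_i,v\rangle\ge a+o(1)$. For small $\epsilon$, it follows that
$\langle c_i-c,v\rangle\ge a/d$ and $|c_i-c|\le1$. If a point $y$ has $r=|y-c|\ge d/a$, then taking
$v=(y-c)/r$ gives $|y-c_i|^2\le r^2-1$. Repeating this step, we find a point of the image of $f$
within Euclidean distance $d/a+1$ of $y$.
\end{proof}

\section{Non-rigidity}

We now show that two natural strengthenings of Corollary~\ref{cor:sc} are false. First, the target
cannot be enlarged, even when both norms come from inner products. The example is one of
Schoenberg's helical embeddings \cite{Sc}, with a suitably chosen frequency.

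\begin{thm}\label{thm:hilbert}
For every $\rho>1$ sufficiently close to $1$, there is a bounded continuous map from the Euclidean
plane to a real Hilbert space that preserves the distances $1$ and $\rho$.
\end{thm}

\begin{proof}
Let $J_0$ and $J_1$ be the Bessel functions, and put $q(s)=(1-J_0(s))/s^2>0$ for $s>0$. Then
$s^3q'(s)=sJ_1(s)-2(1-J_0(s))$. Since $J_0$ is bounded and
$J_1(s)=\sqrt{2/(\pi s)}\cos(s-3\pi/4)+O(s^{-3/2})$, the function $q$ is strictly increasing on
some interval. Thus for every $\rho>1$ close enough to $1$, some $t$ has $q(\rho t)>q(t)$. This
cannot hold for all $t>0$, because $q$ tends to $0$ at infinity. By continuity, we may fix $t>0$
with $q(\rho t)=q(t)$.

Regard the complex $L^2$ space of the unit circle, with normalized arc length, as a real Hilbert
space. For $x\in\R^2$, let $f(x)$ be the function $\theta\mapsto c\,e^{it\langle x,\theta\rangle}$,
where $2c^2t^2q(t)=1$. If $|x-y|=r>0$, then
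\[
\|f(x)-f(y)\|^2=2c^2\bigl(1-J_0(tr)\bigr)=r^2\,q(tr)/q(t).
\]
This equals $r^2$ for $r=1$ and for $r=\rho$.
\end{proof}

Second, the two distances cannot be reduced to one. We will colour the unit distance graph with
$2d$ colours, and send the colour classes to the vertices of a clique.

Give the set of norms on $\R^d$ the topology of uniform convergence on bounded sets. It is a Baire
space, and a property is \emph{typical} if it holds on a comeagre subset. We use three published
results.
\begin{itemize}
\item A typical norm is smooth and strictly convex (Klee \cite{Kl}).
\item A finite set of vectors is a union of $d$ linearly independent sets, provided that each of
its subsets $A$ has at most $d\cdot\operatorname{rank}A$ elements (Edmonds \cite{Ed}).
\item There are $2^{d-1}+1$ points in $\R^d$ that determine only acute angles (Gerencs\'er and
Harangi \cite{GH}).
\end{itemize}

The next lemma and its proof are due to Alon, Buci\'c and Sauermann \cite{ABS}, who deduced that
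$2^d$ colours suffice for a typical norm. To the best of our knowledge, the bound $2d$, its
sharpness, and its derivation from a statement like Lemma~\ref{lem:runner} are due to Alon,
Buci\'c and Davies. We claim no novelty for the colouring bound, and include proofs so that the
counterexample is self-contained.

\begin{lem}\label{lem:sparse}
For a typical norm on $\R^d$, every $\Q$-subspace of finite dimension $k$ contains at most $dk$
pairs $\pm u$ of unit vectors.
\end{lem}

\begin{proof}
Fix a rational $(dk+1)\times k$ matrix $(a_{ij})$ and a rational $\eta>0$. Let $\mathcal N$ be the
set of norms having unit vectors $u_1,\dots,u_{dk+1}$ of the form $u_i=\sum_ja_{ij}x_j$, with
$x_j\in\R^d$ and $|u_i\pm u_l|\ge\eta$ for $i\ne l$. This set is closed, and countably many such
sets cover all exceptions to the lemma. It suffices to find norms outside $\mathcal N$ arbitrarily
close to a given strictly convex norm.

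For norms close enough to the given one, the unit sphere contains no segment of Euclidean length
$\eta$. Among them are norms $\max_j|\xi_j(x)|/t_j$, for a fixed finite family of functionals
$\xi_j$ and all $t=(t_j)$ in some open set. Suppose that such a norm lies in $\mathcal N$. For each
$i$ there are a sign $s_i$ and an index $j(i)$ with $\xi_{j(i)}(s_iu_i)=t_{j(i)}$. The indices are
distinct, since otherwise the sphere would contain a segment from $s_iu_i$ to $s_lu_l$.

So $(t_{j(i)})_i$ lies in the image of one of finitely many linear maps $\R^{dk}\to\R^{dk+1}$.
This confines $t$ to finitely many hyperplanes, which we can avoid.
\end{proof}

The choice of weights in the next proof is the radial isotropic position of Barthe \cite{Ba} and
Forster \cite{Fo}.

\begin{lem}\label{lem:runner}
Let $u_1,\dots,u_N$ span $\R^k$ and form a union of $d$ linearly independent sets. If
$0<c<1/(2d)$, then some $t\in\R^k$ satisfies $\dist(\langle t,u_i\rangle,\Z)\ge c$ for all $i$.
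\end{lem}

\begin{proof}
Choose $\eta>0$ with $2c(1+\eta)<1/d$. Extend the independent sets to bases drawn from the $u_i$,
with index sets $B_1,\dots,B_d$. Let $p_i\ge1/d$ be the proportion of these bases that use $u_i$.

For $s\in\R^N$, put $M(s)=\sum_ie^{s_i}u_iu_i^T$. By the Cauchy--Binet formula,
$\log\det M(s)-\sum_{i\in B_l}s_i$ is bounded below for each $l$. Averaging over $l$ shows that
$\log\det M(s)-\sum_ip_is_i$ is bounded below, so its gradient takes arbitrarily small values. Its
$i$th partial derivative is $e^{s_i}\langle M(s)^{-1}u_i,u_i\rangle-p_i$. Hence there are weights
$w_i>0$ such that $M=\sum_iw_iu_iu_i^T$ satisfies
\begin{equation}\label{eq:weights}
w_i\langle M^{-1}u_i,u_i\rangle>2c(1+\eta)\qquad\text{for all }i.
\end{equation}

Let $\phi$ be a continuous function with slope $1/(2c)$ on $(-c,c)+\Z$ and slope $0$ elsewhere, so
that $\phi(r+1)=\phi(r)+1$. A primitive $\Phi$ of $\phi$ is convex, and $\Phi(r)=r^2/2+O(1+|r|)$.
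Consequently
\[
G(t)=\sum_iw_i\Phi(\langle t,u_i\rangle)-\tfrac12(1+\eta)\langle Mt,t\rangle
\]
tends to $-\infty$ at infinity, and has a maximum at some $t$.

Suppose that $\dist(\langle t,u_j\rangle,\Z)<c$. Put $v=M^{-1}u_j$ and
$\beta=\langle v,u_j\rangle=\langle Mv,v\rangle>0$. For small $h\ne0$, convexity of the terms with
$i\ne j$ gives
\[
G(t+hv)+G(t-hv)-2G(t)\ge h^2\beta\Bigl(\frac{w_j\beta}{2c}-(1+\eta)\Bigr).
\]
This is positive by \eqref{eq:weights}, contradicting maximality.
\end{proof}

Our construction of the clique uses Petty's correspondence between antipodal sets and equilateral
sets \cite{Pe}.

\begin{lem}\label{lem:clique}
For $d\ge4$, there is a non-empty open set of norms on $\R^d$, each of which admits $2d$ points
with mutual distances $1$.
\end{lem}

\begin{proof}
Since $2d\le2^{d-1}+1$, we can choose $v_1,\dots,v_{2d}$ determining only acute angles. For $i<j$,
put $\xi_{ij}(x)=\langle x,v_i-v_j\rangle/|v_i-v_j|^2$. Acuteness gives $0<\xi_{ij}(v_l-v_j)<1$
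for $l\ne i,j$. Therefore
\begin{equation}\label{eq:antipodal}
\xi_{ij}(v_i-v_j)=1,\qquad|\xi_{ij}(v_l-v_m)|<1\quad\text{if }\{l,m\}\ne\{i,j\}.
\end{equation}

Consider the linear map $H(x_1,\dots,x_{2d})=(\xi_{ij}(x_i-x_j))_{i<j}$. The complete graph on
$2d$ vertices decomposes into $d$ spanning paths. If the $\xi_{ij}$ along the $l$th path were
replaced by the $l$th coordinate functional, then $H$ would be surjective. Surjectivity is the
non-vanishing of a minor, so it holds for a dense set of choices of functionals. After a small
perturbation and rescaling of the $\xi_{ij}$, we may assume that $H$ is surjective and that
\eqref{eq:antipodal} still holds.

The rank of $H$ is $d(2d-1)$, so its kernel consists of the constant tuples. It follows that
$\|x\|_*=\max_{i<j}|\xi_{ij}(x)|$ is a norm. By \eqref{eq:antipodal}, the points $v_i$ have mutual
distances $1$ in this norm, and the map $(\|x_i-x_j\|_*)_{i<j}$ agrees with $H$ near
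$(v_1,\dots,v_{2d})$. Lemma~\ref{lem:persist} now gives such points for every norm close enough to
$\|\cdot\|_*$.
\end{proof}

\begin{thm}\label{thm:one}
For each $d\ge4$ there is a smooth, strictly convex norm on $\R^d$ admitting a self-map that
preserves distance $1$ and takes only $2d$ values. Such norms form a comeagre subset of a non-empty
open set of norms.
\end{thm}

\begin{proof}
Take a typical norm in the open set of Lemma~\ref{lem:clique}. It is smooth and strictly convex,
it satisfies Lemma~\ref{lem:sparse}, and it has points $v_0,\dots,v_{2d-1}$ with mutual distances
$1$.

Consider finitely many unit vectors, no two equal or opposite, and let $0<c<1/(2d)$. By
Lemma~\ref{lem:sparse} and Edmonds' theorem, they form a union of $d$ sets that are independent
over $\Q$. Identify their $\Q$-span with $\Q^k\subset\R^k$, and apply Lemma~\ref{lem:runner}.
Extend $\langle t,\cdot\rangle$ to a $\Q$-linear map on $\R^d$, and reduce it modulo $1$. We obtain
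an additive map $\R^d\to\R/\Z$ whose values at these vectors, and at their negatives, are at
distance at least $c$ from $0$.

The additive maps $\R^d\to\R/\Z$ form a compact set in the topology of pointwise convergence. Hence
there is one such map, $\chi$, with $\dist(\chi(u),0)\ge1/(2d)$ for every unit vector $u$.
Represent its values in $[0,1)$, and define
\[
f(x)=v_{\lfloor2d\,\chi(x)\rfloor}.
\]
If $\|x-y\|=1$, then $\chi(x)$ and $\chi(y)$ cannot lie in the same half-open interval of length
$1/(2d)$. Thus $f(x)$ and $f(y)$ are distinct points among the $v_i$, and so $\|f(x)-f(y)\|=1$.
\end{proof}

\end{document}
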